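# Short Proofs for Distributed Learning under Communication Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predd, Kulkarni, and Poor studied networks in which each agent holds one training example and answers a query with at most one bit. They showed that one bit per agent suffices for universally consistent classification, that regression is possible if agents may abstain, and that without abstention it is impossible for a regular class of rules. This paper gives short, self-contained proofs of all three theorems at full strength. The classification proof compares the positive and negative parts of a signed measure and uses neither a differentiation theorem nor an approximation of the regression function. The only lemma in the paper is a volume estimate, proved by Tonelli's theorem. We also show that the impossibility theorem holds without its regularity assumptions.

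## I. Introduction

### A. Models for Distributed Learning

Consider $n$ agents, the $i$th of which holds an example $(X_i,Y_i)$. The examples are independent copies of a pair $(X,Y)$ whose law is unknown. A fusion center broadcasts a fresh input $X$, receives a reply from each agent, and predicts $Y$. In the model *with abstention*, an agent sends one bit or stays silent. In the model *without abstention*, it must send a bit. The question is whether the risk of the prediction can approach the optimal risk, whatever the law of $(X,Y)$.

Predd, Kulkarni, and Poor [1] posed this question for classification and regression in both models. Classification with abstention reduces to the classical naive kernel rule. The other three cases are the main results of [1], and we reprove each of them, keeping the theorem numbers of [1].

The central case is classification without abstention. Agents near the query send their labels, all others toss a coin, and the majority decides. Our proof rests on the following observation. Let $\nu_+$ and $\nu_-$ be the positive and negative parts of the signed measure $A\mapsto\mathbf E\{Y1_{\{X\in A\}}\}$, where $Y=\pm1$. If $B$ is the ball of informed agents, then

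$$
\mathbf P\{\text{the vote is negative}\}\cdot\nu_+(B)\le \nu_-(B)+n^{-1/2}.
$$

The excess risk incurred by negative votes is the integral of this same probability against $\nu_+$. So we divide by $\nu_+(B)$ and integrate over a compact set that carries almost all of $\nu_+$ and none of $\nu_-$. Both terms on the right then vanish in the limit.

### B. Motivation and Background

The models come from sensor networks, where communication is scarce; see the survey [2]. Their centralized counterpart is the theory that began with Stone [3] and is presented in [4], [5]. Distribution-free consistency of kernel rules is due to Devroye and Wagner [6] and to Spiegelman and Sacks [7].

We know of no later simplification of the proofs in [1], but two classical techniques can be adapted to its classification theorem. The pointwise method of Devroye [8] is quick once the Lebesgue–Besicovitch differentiation theorem is granted. The method of Devroye and Krzyżak [9], [4, Ch. 10] normalizes by the expected number of nearby examples, and combines a covering lemma with approximation by continuous functions. Like the proof in [1], both pass through the fact that ball averages of the regression function converge to that function. Our classification proof does not need this fact.

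Several ingredients are borrowed. Lemma 1 is a form of the classical covering lemma [6], [7], [9], and Aldaz [10] proves such bounds in geometrically doubling spaces. We include a complete proof. Restricting to a compact set of nearly full measure is also a familiar step in consistency proofs; see, for example, [11]. What we have not seen elsewhere is the use of the covering lemma on the pair $(\nu_+,\nu_-)$ to bound the excess risk directly. Work related to the regression results is discussed in Sections V and VI.

### C. Organization

Section II fixes notation. Sections III and IV treat classification with and without abstention, and Sections V and VI do the same for regression. Section VII concludes. The one lemma is proved in the appendix.

## II. Preliminaries

The input $X$ takes values in $\mathcal X\subseteq\mathbb R^d$ and has law $\mu$. Put $\eta(x)=\mathbf E\{Y\mid X=x\}$. We write $B_r(x)$ for the closed Euclidean ball of radius $r>0$ about $x$, and $K_r=\bigcup_{x\in K}B_r(x)$.

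The reply $\delta_{ni}$ of agent $i$ depends on $n$, the query, $(X_i,Y_i)$, and private randomness. As in [1], all agents in an ensemble follow the same rule. The pair $(X,Y)$ is independent of the examples and of the private randomness. Hence, *given $X=x$, the replies are i.i.d.* The fusion rule is a function of the query and the replies, denoted by $g_n$ in classification and by $\hat\eta_n$ in regression.

Let $\mathbf E\{L_n\}$ be the expected loss, averaged over all randomness, and let $L^\star$ be the least expected loss of any function of $X$.

**Definition 1.** A sequence of ensembles is *consistent* for a distribution if $\mathbf E\{L_n\}\to L^\star$. It is *universally consistent* if this holds for every distribution.

In classification we code the labels as $\pm1$ and use the zero-one loss. A prediction $g\in\{\pm1\}$ at $x$ is wrong with probability $(1-g\eta(x))/2$, so

$$
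\mathbf E\{L_n\}-L^\star=\mathbf E\big\{|\eta(X)|\,1_{\{g_n(X)\eta(X)<0\}}\big\}. \tag{1}
$$

In regression we use the squared loss and assume $\mathbf E\{Y^2\}<\infty$. By orthogonality,

$$
\mathbf E\{L_n\}-L^\star=\mathbf E\big\{|\hat\eta_n(X)-\eta(X)|^2\big\}. \tag{2}
$$

Lemma 1 in the appendix gives the following two inequalities, for finite Borel measures $\alpha,\beta$ on $\mathbb R^d$ and closed sets $K$:

$$
\int_{B_R(y)}\frac{\alpha(dx)}{\alpha(B_r(x))}\le\Big(1+\frac{2R}{r}\Big)^d, \tag{3}
$$

$$
\int_K\frac{\beta(B_r(x))}{\alpha(B_r(x))}\,\alpha(dx)\le 3^d\,\beta(K_r). \tag{4}
$$

The denominators are positive on the support of $\alpha$, and hence $\alpha$-almost everywhere.

Besides elementary integration, we use two textbook facts about a finite Borel measure on $\mathbb R^d$. The measure of a Borel set is the supremum of the measures of its compact subsets. Also, continuous functions of compact support are dense in $L^2$; this is needed only in Section V.

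## III. Distributed Classification with Abstention

Given the query $x$, agent $i$ sends $Y_i$ if $X_i\in B_{r_n}(x)$ and abstains otherwise. The fusion center follows the majority of the votes cast, with ties broken in any way. This is the naive kernel classifier.

**Theorem 1** ([4], [6], [7]). *If $r_n\to0$ and $nr_n^d\to\infty$, then this ensemble is universally consistent.*

This result is quoted without proof in [1]. We obtain it in Section IV-C as a by-product of the next proof.

## IV. Distributed Classification without Abstention

Now agent $i$ sends $\delta_{ni}=Y_i$ if $X_i\in B_{r_n}(x)$, and sends a fair random sign otherwise. The fusion center outputs $g_n(x)=+1$ if $\sum_i\delta_{ni}>0$, and $g_n(x)=-1$ otherwise.

### A. Main Result and Comments

**Theorem 2** ([1]). *If $r_n\to0$ and $r_n^d\sqrt n\to\infty$, then this ensemble is universally consistent.*

The proof in [1] conditions in turn on the size of $|\eta|$, on a signal-to-noise ratio, and on a local average of $\eta$. It also imports a differentiation lemma and a lemma on the mass of small balls. The proof below has no case distinctions. Each hypothesis on $r_n$ removes one term from the single bound (7).

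### B. Proof of Theorem 2

Define the measures $\nu_\pm(dx)=\max\{\pm\eta(x),0\}\,\mu(dx)$. For the query $x$, let $S=\frac1n\sum_i\delta_{ni}$, and put

$$
e_n^+(x)=\mathbf P\{S\le0\},\qquad e_n^-(x)=\mathbf P\{S\ge0\}.
$$

By (1),

$$
\mathbf E\{L_n\}-L^\star\le\int e_n^+\,d\nu_++\int e_n^-\,d\nu_-.
$$

Changing the sign of the labels exchanges the two integrals, so it suffices to show that the first tends to zero.

Write $r=r_n$ and $B=B_r(x)$. The coin tosses have mean zero, so $S$ has mean $m=\nu_+(B)-\nu_-(B)$. Its variance is at most $1/n$. On the event $\{S\le0\}$ we have $m\le|S-m|$. Therefore

$$
m\,e_n^+(x)\le\mathbf E|S-m|\le n^{-1/2}, \tag{5}
$$

and since $e_n^+\le1$,

$$
e_n^+(x)\,\nu_+(B_r(x))\le\nu_-(B_r(x))+n^{-1/2}. \tag{6}
$$

Fix $\epsilon>0$. Choose a compact set $K\subseteq\{\eta>0\}$ with $\nu_+(\mathbb R^d\setminus K)\le\epsilon$, and choose $R$ with $K\subseteq B_R(0)$. Divide (6) by $\nu_+(B_r(x))$ and integrate over $K$ against $\nu_+$. By (3) and (4), with $\alpha=\nu_+$ and $\beta=\nu_-$,

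$$
\int e_n^+\,d\nu_+\le\epsilon+3^d\,\nu_-(K_{r_n})+\frac{(r_n+2R)^d}{r_n^d\sqrt n}. \tag{7}
$$

Since $K$ is closed and $r_n\to0$, we have $\nu_-(K_{r_n})\to\nu_-(K)=0$. The last term tends to zero because $r_n^d\sqrt n\to\infty$. As $\epsilon$ was arbitrary, the theorem follows. ∎

### C. Proof of Theorem 1

Count an abstention as $\delta_{ni}=0$. The mean of $S$ is unchanged, and its variance is now at most $\mu(B)/n$. The right side of (5) may therefore be replaced by

$$
\sqrt{\mu(B)/n}\le\epsilon\,\mu(B)+\frac1{\epsilon n}.
$$

Thus (6) and (7) hold with $\nu_-+\epsilon\mu$ in place of $\nu_-$ and $1/(\epsilon n)$ in place of $n^{-1/2}$. Since $nr_n^d\to\infty$, we obtain $\limsup_n\int e_n^+\,d\nu_+\le(1+3^d)\epsilon$. The integral against $\nu_-$ is handled symmetrically. ∎

## V. Distributed Regression with Abstention

Let $Y$ be real valued and let $c_n>0$. Agent $i$ abstains unless $X_i\in B_{r_n}(x)$. If it votes, it sends a bit $\delta_{ni}\in\{0,1\}$, equal to $1$ with probability

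$$
\frac12+\frac{Y_i}{2c_n}1_{\{|Y_i|\le c_n\}}.
$$

With $I_V$ the set of voters and $N=|I_V|$, the fusion center outputs

$$
\hat\eta_n(x)=\frac1N\sum_{i\in I_V}c_n(2\delta_{ni}-1).
$$

When $N=0$, the output may be any value in $[-c_n,c_n]$. The convention of [1] gives $-c_n$.

### A. Main Result and Comments

**Theorem 3** ([1]). *Suppose that $\mu$ has compact support and $\mathbf E\{Y^2\}<\infty$. If $c_n\to\infty$, $r_n\to0$, and $c_n^2/(nr_n^d)\to0$, then $\mathbf E\{L_n\}\to L^\star$.*

The proof is a bias–variance argument of the classical kind [5, Ch. 5]. The saving over [1] comes from centering the estimate at a deterministic ball average, rather than at an average over the voters' locations. All randomness, including the event that nobody votes, is then absorbed in one estimate. Stone's condition on random weights, which [1] imports as its Lemma 5, is not needed. The binomial bound below is standard [5, Lemma 4.1], and we derive it in passing.

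### B. Proof of Theorem 3

Write $r=r_n$, $c=c_n$, and $p(x)=\mu(B_r(x))$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. For $x$ in the support of $\mu$, define

$$
A_nf(x)=\frac1{p(x)}\int_{B_r(x)}f\,d\mu,\qquad f_n(x)=\mathbf E\{Y1_{\{|Y|\le c\}}\mid X=x\}.
$$

By (2), it suffices to show that $\mathbf E\|\hat\eta_n-A_nf_n\|^2\to0$ and $\|A_nf_n-\eta\|\to0$.

*Variance.* Fix $x$. Given $I_V$, the variables $c(2\delta_{ni}-1)$, $i\in I_V$, are i.i.d. with values $\pm c$ and mean $A_nf_n(x)\in[-c,c]$. The conditional mean of $|\hat\eta_n(x)-A_nf_n(x)|^2$ is thus at most $c^2/N$ if $N\ge1$, and at most $4c^2$ if $N=0$. In both cases it is at most $4c^2/(N+1)$. Since $N$ is binomial with parameters $n$ and $p(x)$,

$$
\mathbf E\frac1{N+1}=\int_0^1\mathbf E\{(1-u)^N\}\,du=\int_0^1(1-up(x))^n\,du\le\frac1{np(x)}.
$$

If $B_R(0)$ contains the support of $\mu$, then (3) gives

$$
\mathbf E\|\hat\eta_n-A_nf_n\|^2\le\frac{4c_n^2(r_n+2R)^d}{nr_n^d}\to0.
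$$

*Bias.* For $f\in L^2(\mu)$, Jensen's inequality gives $(A_nf)^2\le A_n(f^2)$. So (4), with $\alpha=\mu$, $\beta=f^2\mu$, and $K=\mathbb R^d$, gives $\|A_nf\|\le3^{d/2}\|f\|$. Hence, for every continuous $h$ of compact support,

$$
\|A_nf_n-\eta\|\le3^{d/2}\|f_n-h\|+\|A_nh-h\|+\|h-\eta\|.
$$

The middle term tends to zero because $h$ is uniformly continuous. Also, $\|f_n-\eta\|^2\le\mathbf E\{Y^21_{\{|Y|>c_n\}}\}\to0$. The upper limit of the left side is therefore at most $(3^{d/2}+1)\|h-\eta\|$, which can be made arbitrarily small. ∎

## VI. Distributed Regression without Abstention

Finally, every agent sends a bit in $\{0,1\}$. The bit equals $1$ with probability $\bar\delta_n(x,X_i,Y_i)$, where $\bar\delta_n$ takes values in $[0,1]$. Two conditions on the fusion rule are imposed in [1].

**(A1)** For each $x$, the value $\hat\eta_n(x,b)$ is unchanged by permuting the coordinates of $b\in\{0,1\}^n$.

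**(A2)** For each $x$ there is a constant $C$ such that, for all $n$ and all $b,b'\in\{0,1\}^n$,

$$
|\hat\eta_n(x,b)-\hat\eta_n(x,b')|\le\frac Cn\sum_{i=1}^n|b_i-b_i'|.
$$

That $C$ does not depend on $n$ is used in the proof in [1] and stated explicitly in [2].

### A. Main Results and Comments

**Theorem 4** ([1]). *Let $\{\bar\delta_n\}$ converge pointwise. No fusion rule satisfying (A1) and (A2) is consistent for every distribution with $\mathbf E\{Y^2\}<\infty$.*

The argument in [1] constructs a sequence of auxiliary distributions with matching reply statistics and passes to a limit. None of this is needed, since (A2) bounds the range of the estimate.

This leaves open whether the obstruction comes from the one-bit constraint or only from (A2). The next theorem settles the matter. It drops (A1), (A2), and the convergence assumption, and it uses only binary labels.

**Theorem 5.** *Suppose that $\mathcal X$ has at least two points. For any agent rules $\{\bar\delta_n\}$ and any fusion rules $\{\hat\eta_n\}$, consistency fails for some distribution in which $X$ takes two values and $Y\in\{0,1\}$.*

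Identically distributed bits reveal only one parameter. Zhang, Blum, Kaplan, and Lu [12] develop this kind of dimension count for the identifiability of a vector parameter under fixed quantizers. Here the target is a scalar and the quantizer may change with $n$. We handle this through the standard fact that a limit of ridge functions, that is, functions of one linear form, is again a ridge function. The case we need is proved below.

### B. Proof of Theorem 4

Fix $x_0\in\mathcal X$ and let $C$ be its constant in (A2). For each $n$, all values of $\hat\eta_n(x_0,\cdot)$ lie in an interval of length $C$. This interval is at distance at least $1$ from one of the numbers $0$ and $C+2$. Consider the two distributions concentrated at $(x_0,0)$ and at $(x_0,C+2)$. Both have $L^\star=0$, but for every $n$ their risks sum to at least $1$. ∎

### C. Proof of Theorem 5

Fix distinct $x_0,x_1\in\mathcal X$ and let $U=\{(s,t):0<t<s<1\}$. For $(s,t)\in U$, place masses $t$, $s-t$, and $1-s$ at $(x_0,1)$, $(x_0,0)$, and $(x_1,0)$, respectively. Then $\eta(x_0)$ equals $f(s,t):=t/s$. Suppose that the ensemble is consistent for all these distributions.

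At the query $x_0$, the replies are i.i.d. Bernoulli with parameter

$$
\theta_n(s,t)=t\,\bar\delta_n(x_0,x_0,1)+(s-t)\,\bar\delta_n(x_0,x_0,0)+(1-s)\,\bar\delta_n(x_0,x_1,0).
$$

Clip the estimate to $[0,1]$, which cannot increase its error. Let $F_n(s,t)\in[0,1]$ be the mean of the clipped estimate at $x_0$. By (2) and Jensen's inequality,

$$
s\,|F_n(s,t)-f(s,t)|^2\le\mathbf E\{L_n\}-L^\star\to0.
$$

So $F_n\to f$ pointwise on $U$.

The function $F_n$ is a polynomial in the affine function $\theta_n$. Hence there is a unit vector $v_n\in\mathbb R^2$ with $\partial_{v_n}F_n=0$. Pass to a subsequence along which $v_n$ converges to a unit vector $v=(a,b)$. For every smooth $\varphi$ with compact support in $U$, dominated convergence and integration by parts give

$$
\int_Uf\,\partial_v\varphi=\lim_n\int_UF_n\,\partial_{v_n}\varphi=0.
$$

Thus $\partial_vf=(bs-at)/s^2$ vanishes throughout $U$. This forces $a=b=0$, a contradiction. ∎

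## VII. Conclusions and Future Work

The positive results of [1] follow from a second-moment bound and one volume estimate. For classification it is enough that $\nu_+$ and $\nu_-$ are mutually singular, and the regression function never has to be estimated or approximated. The negative result follows at once from its Lipschitz assumption, and Theorem 5 shows that it remains true without that assumption.

Two directions remain. The bound (7) holds for every $n$, and it may yield convergence rates under conditions on the $\nu_-$-mass near the positive class. Theorem 5 depends on all agents using the same rule, and it would be interesting to quantify how much variety among the agents is needed for efficient one-bit regression.

## Appendix

**Lemma 1.** *Let $\alpha,\beta$ be finite Borel measures on $\mathbb R^d$, let $r,R>0$ and $y\in\mathbb R^d$, and let $K$ be closed. Then (3) and (4) hold.*

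*Proof.* If $x\in B_{r/2}(z)$, then $B_r(x)\supseteq B_{r/2}(z)$. So for every $z$,

$$
\int_{B_{r/2}(z)}\frac{\alpha(dx)}{\alpha(B_r(x))}\le1,
$$

the integral being zero if $\alpha(B_{r/2}(z))=0$. Integrate this over $z\in B_{R+r/2}(y)$ with respect to Lebesgue measure. Each $x\in B_R(y)$ is counted for all $z\in B_{r/2}(x)$, so Tonelli's theorem gives

$$
\operatorname{vol}(B_{r/2})\int_{B_R(y)}\frac{\alpha(dx)}{\alpha(B_r(x))}\le\operatorname{vol}(B_{R+r/2}).
$$

This is (3). By Tonelli's theorem again, the left side of (4) equals

$$
\int_{K_r}\left(\int_{K\cap B_r(y)}\frac{\alpha(dx)}{\alpha(B_r(x))}\right)\beta(dy).
$$

The inner integral is at most $3^d$, by (3) with $R=r$. ∎
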